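# Weakly Null Sequences of Prescribed Complexity on Ordinal Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach and Argyros proved that for each $\alpha<\omega_1$ the space $C(\omega^{\omega^\alpha})$ contains a weakly null, 1-suppression unconditional sequence of indicator functions with oscillation index $\omega^\alpha$. We give a short, self-contained proof in which the functions are obtained by repeatedly cutting intervals of ordinals in two. It uses no transfinite hierarchy of families of sets and no classification of countable compact spaces. The same argument produces every countable index $\gamma\ge1$, in $C(\omega^\gamma)$.

## 0. Introduction

In this paper we give a direct construction of weakly null sequences with large oscillation index. Their existence is the main theorem of Alspach and Argyros [A-A, Theorem 4.1]. We define the sequences on the ordinal interval itself, and read off their properties from the lengths of certain subintervals.

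The subject begins with Schreier's weakly null sequence of indicator functions [Sch], which Pełczyński and Szlenk [P-S] placed in $C(\omega^\omega)$. Alspach and Argyros iterated this example. They define families $\mathcal F_\alpha$ of finite subsets of $\mathbb N$ by transfinite recursion and prove that these are compact and closed under subsets. They then compute the derived sets by a threefold induction and match them with the oscillation sets [A-A, Propositions 4.9–4.11].

The shortest route that we know from the later literature uses the fine Schreier families instead (see [S1] and [S2, Section 4]). The computations are lighter, but the steps are the same. One defines a hierarchy by transfinite recursion, proves by induction that its members are compact, hereditary and spreading, and finds their Cantor–Bendixson indices by another induction. One then passes from derived sets to oscillation sets, and moves to an ordinal interval by the theorem of Mazurkiewicz and Sierpiński [M-S].

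Here the space is given at the outset, so there is no compactness to prove and no homeomorphism type to identify. At step $n$ we cut each interval obtained so far into two, and $x_n$ is the indicator function of the union of the left pieces. Left pieces are shorter than the intervals they come from, which makes $(x_n)$ weakly null. Longer intervals have left pieces at least as long, which makes it unconditional. The successive left pieces of an infinite interval accumulate at its right endpoint, which makes it oscillate. The proof of the Alspach–Argyros theorem then takes a single transfinite induction, with a trivial limit step.

The ingredients have precedents. Increasing finite sets of ordinals are used in place of approximating sequences in Schlumprecht's definition of the fine Schreier families [S1]. Our rule for the length of a left piece is a variant of the norm-based fundamental sequences of Buchholz, Cichon and Weiermann [B-C-W]. Iterating such a rule along a finite set is the device behind the $\alpha$-large sets of Ketonen and Solovay [K-S]; see [M-M-V] for its relation to barriers. The decomposition of $\omega^\beta$ into consecutive blocks is classical, and the deduction of unconditionality from closure under subsets is that of [A-A, Proposition 4.2]. Our contribution is to combine these ideas on the ordinal interval, where the work on the topology of a family of sets becomes unnecessary.

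There are three sections. The first recalls the oscillation index, and the second contains the construction and the whole proof. The third, which is not needed for the theorem, recovers Schreier's example and describes the families of sets underlying our sequences.

As in [A-A], $C(\eta)$ denotes the space of continuous real functions on $[0,\eta]$ with the order topology. We write $\mathbb N=\{1,2,\dots\}$.

## 1. Preliminaries

We begin with the index introduced in [A-A, Section 2].

**Definition.** Let $(f_n)$ be a pointwise convergent sequence of continuous functions on a compact metrizable space $K$, and let $\delta$ be real. Put
$$A^{\pm}_{n,m}=\{t\in K:\pm(f_n(t)-f_m(t))>\delta\}.$$
The sets $\mathcal O^\lambda=\mathcal O^\lambda(\delta,(f_n),K)$ start with $\mathcal O^0=K$, and at limit ordinals one takes intersections. A point $t\in\mathcal O^\lambda$ belongs to $\mathcal O^{\lambda+1}$ if, for each neighborhood $U$ of $t$ and all sufficiently large $n$, there is an $M$ such that $U\cap\mathcal O^\lambda$ meets $\bigcap_{m\ge M}A^+_{n,m}$ or $\bigcap_{m\ge M}A^-_{n,m}$. For $\delta>0$, the *$\delta$ oscillation index* is the largest $\lambda$ for which $\mathcal O^\lambda\ne\emptyset$.

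A sequence $(x_n)$ of nonzero vectors is a *1-suppression unconditional basic sequence* if
$$\Big\|\sum_{i\in E}a_ix_i\Big\|\le\Big\|\sum_{i=1}^na_ix_i\Big\|$$
for all $n$, all $E\subset\{1,\dots,n\}$ and all scalars $a_i$. By the Riesz representation theorem and dominated convergence, a bounded sequence in $C(K)$ which tends to $0$ pointwise is weakly null.

From ordinal arithmetic we need
$$\omega^\mu+\omega^\beta=\omega^\beta\quad(\mu<\beta),\qquad\qquad \sup_{\mu<\beta}\omega^{\mu+1}=\omega^\beta\quad(\beta\ge1).\tag{1}$$
An interval $(a,a+p]$ of ordinals is said to have *length* $p$. It is clopen, and it is empty exactly when $p=0$.

## 2. Construction of the sequences by cutting intervals

This section is devoted to the following result.

**Theorem 2.1.** *Let $1\le\gamma<\omega_1$ and $K=[0,\omega^\gamma]$. There is a normalized weakly null sequence $(x_n)$ of indicator functions in $C(K)$ which is a 1-suppression unconditional basic sequence and satisfies*
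$$\mathcal O^\gamma(\delta,(x_n),K)\neq\emptyset\quad\text{for every }\delta<1.$$
*Moreover, for $0<\delta<1$ its $\delta$ oscillation index is exactly $\gamma$.*

Taking $\gamma=\omega^\alpha$ and $\delta=1-\epsilon$ gives [A-A, Theorem 4.1] in full.

We first decide where to cut. The lengths of our intervals will lie in the countable set
$$P=\{0\}\cup\{\omega^\beta:\beta\le\gamma\}.$$
Write $P$ as the union of finite sets $P_1\subset P_2\subset\cdots$ with $0,1\in P_1$. For $p\in P$ and $n\in\mathbb N$ put
$$p[n]=\max\{q\in P_n:q<p\}\quad\text{if }p>0,\qquad\qquad 0[n]=0.$$
For $p,q\in P$ the following are immediate from this definition and (1).

- (a) $p[n]<p$ if $p>0$, and $p[n]+p=p$.
- (b) If $q\le p$, then $q[n]\le p[n]$.
- (c) If $q<p$, then $q\le p[n]$ for all sufficiently large $n$.

**Definition.** Start with the interval $I_0(\emptyset)=(0,\omega^\gamma]$. At step $n$, cut each of the intervals $I_{n-1}(F)=(a,a+p]$, $F\subset\{1,\dots,n-1\}$, into the *left piece* and the *right piece*
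$$I_n(F\cup\{n\})=(a,\,a+p[n]],\qquad\qquad I_n(F)=(a+p[n],\,a+p].$$
Empty pieces are allowed. Let $x_n$ be the indicator function of the union of the left pieces made at step $n$.

The left piece has length $p[n]$, and by (a) the right piece again has length $p$. Thus all lengths stay in $P$ and the process continues. Each $x_n$ is continuous, being the indicator function of a finite union of clopen intervals.

By construction the intervals $I_n(F)$, $F\subset\{1,\dots,n\}$, partition $(0,\omega^\gamma]$, and for $i\le n$ the function $x_i$ equals $1$ on $I_n(F)$ if $i\in F$ and $0$ otherwise. If $F=\{n_1<\dots<n_k\}$, then the length of $I_n(F)$ is
$$\ell(F)=(\omega^\gamma)[n_1][n_2]\cdots[n_k],\tag{2}$$
where the brackets are applied from left to right and $\ell(\emptyset)=\omega^\gamma$.

**Proposition 2.2.** *The sequence $(x_n)$ is normalized, weakly null and 1-suppression unconditional.*

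*Proof.* Since $\ell(\{n\})\ge1$, we have $\|x_n\|=1$.

Fix $t\in(0,\omega^\gamma]$. The length of the piece containing $t$ never increases, and by (a) it strictly decreases at every step $n$ with $x_n(t)=1$. Lengths are ordinals, so there are only finitely many such $n$. Also $x_n(0)=0$ for all $n$. Hence $(x_n)$ tends to $0$ pointwise, and so weakly.

By (a) and (b), deleting a bracket from (2) cannot decrease its value. Therefore
$$G\subset F\implies \ell(G)\ge\ell(F).\tag{3}$$
Let $E\subset\{1,\dots,n\}$. Evaluating on the nonempty pieces $I_n(F)$ gives
$$\Big\|\sum_{i\in E}a_ix_i\Big\|=\max_{\ell(F)>0}\Big|\sum_{i\in F\cap E}a_i\Big|\le\max_{\ell(G)>0}\Big|\sum_{i\in G}a_i\Big|=\Big\|\sum_{i=1}^na_ix_i\Big\|,$$
where $F$ and $G$ range over subsets of $\{1,\dots,n\}$. The inequality is (3) with $G=F\cap E$. ∎

Next we follow one interval through all the later steps.

**Lemma 2.3.** *Let $I_r(F)=(a,b]$ have length $p>1$, and for $n>r$ write $I_n(F)=(b_n,b]$. Then $b_n\to b$, and $b_n$ is the largest element of the left piece $I_n(F\cup\{n\})$, which has length $p[n]$.*

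*Proof.* The second assertion holds by construction, since $p[n]\ge1$. For the first, write $p=\omega^\beta$ with $\beta\ge1$. We have
$$b_n=a+p[r+1]+\dots+p[n]\le b.$$
For each $\mu<\beta$, (c) shows that $p[n]\ge\omega^\mu$ for all large $n$, so $\sup_n b_n\ge a+\omega^{\mu+1}$. By (1) the increasing sequence $(b_n)$ has supremum $a+\omega^\beta=b$. ∎

**Proposition 2.4.** *Let $\delta<1$ and $\lambda\le\gamma$. The largest element of every piece $I_r(F)$ of length at least $\omega^\lambda$ belongs to $\mathcal O^\lambda=\mathcal O^\lambda(\delta,(x_n),K)$.*

*Proof.* We use induction on $\lambda$. The case $\lambda=0$ and the limit case are immediate from the definition of $\mathcal O^\lambda$.

Assume the assertion for $\lambda$, and let $I_r(F)=(a,b]$ have length $p\ge\omega^{\lambda+1}$. Then $b\in\mathcal O^\lambda$. Take $b_n$ as in Lemma 2.3 and let $U$ be a neighborhood of $b$. For all large $n$ we have $b_n\in U$ and, by (c), $p[n]\ge\omega^\lambda$. For such $n$, the inductive hypothesis applied to the left piece $I_n(F\cup\{n\})$ gives $b_n\in\mathcal O^\lambda$. Furthermore $x_n(b_n)=1$, while by Proposition 2.2 there is an $M$ such that $x_m(b_n)=0$ for all $m\ge M$. Thus
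$$b_n\in U\cap\mathcal O^\lambda\cap\bigcap_{m\ge M}A^+_{n,m}.$$
Hence $b\in\mathcal O^{\lambda+1}$. ∎

*Proof of Theorem 2.1.* Proposition 2.4 applied to $I_0(\emptyset)$ gives $\omega^\gamma\in\mathcal O^\gamma$. Together with Proposition 2.2, this proves the first assertion, and with it the theorem of Alspach and Argyros.

For the last assertion let $0<\delta<1$. An isolated point $t$ of $\mathcal O^\lambda$ cannot lie in $\mathcal O^{\lambda+1}$, because $x_n(t)-x_m(t)=0$ for all large $n$ and $m$. So $\mathcal O^\lambda$ is contained in the derived set $K^{(\lambda)}$ for every $\lambda$. It is standard that $[0,\omega^\gamma]^{(\gamma+1)}=\emptyset$, and therefore $\mathcal O^{\gamma+1}=\emptyset$. ∎

**Remark 2.5.** In the proof of Proposition 2.4 we may restrict $n$ and $m$ to any infinite subset of $\mathbb N$. Hence every subsequence of $(x_n)$ satisfies Theorem 2.1 as well.

## 3. Comparison with the Schreier families

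In [A-A] the functions are the coordinate functions on a compact family of finite sets. In our construction such a family appears as a consequence. Let
$$\mathcal G=\{F\subset\mathbb N:F\text{ is finite and }\ell(F)>0\},$$
with the topology of pointwise convergence of indicator functions. A family is *hereditary* if it is closed under subsets. It is *spreading* if, together with $\{n_1<\dots<n_k\}$, it contains every $\{m_1<\dots<m_k\}$ with $m_i\ge n_i$ for all $i$.

**Proposition 3.1.** *The family $\mathcal G$ is hereditary and spreading, and $t\mapsto\{n:x_n(t)=1\}$ is a homeomorphism of $[1,\omega^\gamma]$ onto $\mathcal G$.*

*Proof.* Heredity is (3). Since $p[n]$ is nondecreasing in both $p$ and $n$, formula (2) shows that $\mathcal G$ is spreading.

The map is continuous, and it takes values in $\mathcal G$ by the proof of Proposition 2.2. Let $F\in\mathcal G$, and choose $r$ with $F\subset\{1,\dots,r\}$. The preimage of $F$ is $\bigcap_{n\ge r}I_n(F)$, and this consists of the largest element of $I_r(F)$ alone. This is clear if $\ell(F)=1$, and follows from Lemma 2.3 if $\ell(F)>1$. So the map is a continuous bijection from a compact space onto a Hausdorff space. ∎

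**Example.** Let $\gamma=\omega$ and $P_n=\{0,1,\omega,\dots,\omega^{n-1},\omega^\omega\}$. For a nonempty finite set $F$, the first bracket in (2) gives $\omega^{\min F-1}$. Each later bracket lowers the exponent by one until the value $1$ is reached, after which the value is $0$. Hence
$$\ell(F)=\begin{cases}\omega^{\min F-|F|}&\text{if }|F|\le\min F,\\ 0&\text{otherwise.}\end{cases}$$
Thus $\mathcal G$ is the Schreier family $\mathcal F_1$, and $(x_n)$ is Schreier's sequence, realized in $C(\omega^\omega)$.

**Remark 3.2.** In general $\mathcal G$ depends on the sets $P_n$, just as $\mathcal F_\alpha$ depends on the sequences chosen at limit ordinals. We do not assert that $\mathcal G=\mathcal F_\alpha$ whenever $\gamma=\omega^\alpha$, and the existence theorem of [A-A] does not require this.
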